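\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\maK}{\mathcal{K}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\indc}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\title{A Short Proof of the Detection Thresholds for\\ Random Geometric Graphs with General Kernel}
\author{Claude}
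\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random graph whose $n$ vertices carry independent uniform points of $\Sph^{d-1}$ and whose edges appear with probabilities $K(\langle X_i,X_j\rangle)$. Huang and Li determined when this graph can be told apart from an \ER graph for two classes of kernels: those with a cusp or jump at zero, and smooth kernels that are flat to finite order there. In both classes the threshold is set by signed triangles and quadrilaterals. We give a short proof of both theorems.

One argument covers all the continuous kernels, including those whose triangle signal cancels. It removes vertices from the posterior one at a time and bounds the Kullback--Leibler divergence by the squared signed densities of connected graphs with $O(\log n)$ vertices. These are then summed by the Cauchy--Schwarz inequality. The only geometric input to this argument is a moment bound for the kernel of a path of length two.
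\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Random geometric graph; hypothesis testing; subgraph counts; cavity method}

\tableofcontents

\section{Introduction}

\subsection{Model and testing problem}

Latent position models explain the dependence among the edges of a network through hidden features of its vertices. A basic question is whether these features leave a detectable trace when their dimension is large. We study it for the spherical \emph{random geometric graph}. Let $d\ge3$, and let $X_1,\ldots,X_n$ be independent samples from the uniform law $\sigma_d$ on $\Sph^{d-1}$. Given these points, the edges $A_{uv}$ are independent Bernoulli variables with means $K(\langle X_u,X_v\rangle)$, where $K:[-1,1]\to[0,1]$ is measurable. We call $K$ \emph{dense} if its values lie in $[c,1-c]$ for a constant $0<c<1/2$. Set
\[
 T_d=\langle X_1,X_2\rangle,\qquad p=\E[K(T_d)],\qquad s_d=\sqrt{p(1-p)},\qquad \kappa=\frac{K-p}{s_d}.
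\]
Let $P$ be the law of the graph and $Q$ the \ER law with edge probability $p$. The problem is to decide when the total variation distance $\TV(P,Q)$ tends to zero and when it tends to one.

Let $T_\kappa$ be the operator on $L^2(\sigma_d)$ with kernel $\kappa(\langle z,z'\rangle)$. For $\ell\ge2$ define
\begin{equation}\label{eq:traces}
 \tau_\ell=\mathrm{Tr}(T_\kappa^\ell)=\E\big[\kappa(\langle X_1,X_2\rangle)\cdots\kappa(\langle X_\ell,X_1\rangle)\big],
 \qquad \Lambda=n^3\tau_3^2+n^4\tau_4^2 .
\end{equation}
The two terms of $\Lambda$ measure the signals in the signed triangle and quadrilateral counts. The critical dimension is $n^3$ for dense threshold kernels~\cite{BDER} and $n^{3/4}$ for smooth kernels with $K'(0)\neq0$~\cite{MWX}. Huang and Li~\cite{HL} connected these cases and also treated $K'(0)=0$. Their impossibility proofs use separate methods for the two kernel classes, for several ranges of the interaction order, and for the case where $\tau_3$ cancels. Our aim is to replace these by one argument.

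\subsection{Main results}

We first recall the classes and theorems of~\cite{HL}. Given $p_0\in(0,1)$, let
\[
 K_e(r)=\frac{K(r)+K(-r)}2-p_0,\qquad K_o(r)=\frac{K(r)-K(-r)}2,\qquad 0<r\le1 .
\]
We consider the following expansions as $r\downarrow0$:
\begin{equation}\label{eq:local}
 K_e(r)=a_er^\alpha+o(r^\alpha),\qquad K_o(r)=a_or^\beta+o(r^\beta).
\end{equation}

\begin{definition}[The cusp class]\label{def:cusp}
A fixed dense $K$ is in $\maK_{\mathrm{cusp}}$ if one of the following holds for some $p_0,r_0\in(0,1)$.
\begin{itemize}
\item \emph{Pure even.} The first expansion holds with $0<\alpha\le1$ and $a_e\ne0$, and $K_o=0$ on $(0,r_0)$.
\item \emph{Pure odd.} The second holds with $0<\beta\le1$ and $a_o\ne0$, and $K_e=0$ on $(0,r_0)$.
\item \emph{Mixed.} Both hold, with $0<\alpha\le1$, $\beta>0$, and $a_ea_o\ne0$.
\item \emph{Jump.} On $(0,r_0)$, the function $K_o$ has constant sign and is bounded away from zero.
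\end{itemize}
\end{definition}

\begin{theorem}[Cusp kernels; {\cite[Theorem 1.2]{HL}}]\label{thm:cusp}
Let $K\in\maK_{\mathrm{cusp}}$ and $n,d\to\infty$. Then $\TV(P,Q)\to1$ if $\Lambda\to\infty$, and $\TV(P,Q)\to0$ if $\Lambda\to0$.
\end{theorem}

\begin{definition}[Finitely flat kernels]
For an integer $m\ge2$, a fixed dense $K\in C^{m+6}([-1,1])$ is in $\maK_{\mathrm{smooth}}(m)$ if $K^{(m)}(0)$ is its first nonzero derivative at zero. Put $q_m=1$ if $m$ is odd and $q_m=2$ if $m$ is even.
\end{definition}

\begin{theorem}[Finitely flat kernels; {\cite[Theorem 1.4]{HL}}]\label{thm:flat}
Let $K\in\maK_{\mathrm{smooth}}(m)$ and $n,d\to\infty$. If $d\ll n^{3/(3m+q_m)}$, then the signed triangle test has vanishing error, so $\TV(P,Q)\to1$. If $d\gg n^{3/(3m+q_m)}$, then $\TV(P,Q)\to0$.
\end{theorem}

For continuous kernels, both impossibility statements come from the following bound on the Kullback--Leibler divergence. It assumes no regularity, and the kernel may depend on $n$ and $d$. Define
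\[
 \Delta=n^3\tau_3^2+n^4\tau_4^2+(n\tau_2/d)^4 .
\]

\begin{theorem}[KL bound for small kernels]\label{thm:KL}
For each $0<c<1/2$ there are $\varepsilon,C>0$ with the following property. Let $n\ge2$, $d\ge3$, and let $K:[-1,1]\to[0,1]$ be measurable with $p\in[c,1-c]$. If $\Delta\le\varepsilon$ and $\|\kappa\|_\infty\log n\le\varepsilon$, then
\[
 \KL(P\Vert Q)\le C(\Delta+1/n).
\]
\end{theorem}

The signed trace $\tau_3$ appears in this bound exactly, so cancellation in $\tau_3$ needs no separate treatment. For the continuous kernels above, $\Delta\asymp\Lambda$, and $\kappa$ becomes uniformly small after a negligible truncation.

\subsection{Proof overview}

Detection follows from a variance bound for the two cycle counts. The proof of Theorem~\ref{thm:KL} has three steps. Write $\rho=4(\sqrt{\tau_4}+\tau_2/d)$, so that $n\rho$ is small.

\medskip\noindent\textbf{Removing one vertex.}
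The chain rule bounds $\KL(P\Vert Q)$ by second moments of posterior means. Such a moment can be bounded by similar moments on a graph with one vertex fewer, provided that a certain likelihood has bounded second moment with overwhelming probability. We obtain this tail bound from a first moment alone, because each latent point changes the relevant quantity by a factor of at most $1+O(\|\kappa\|_\infty^2)$.

\medskip\noindent\textbf{Exploration.}
Repeating the removal explores a connected graph $F$. If the exploration closes, it contributes the square of the signed density $t(F)=\E\prod_{uv\in F}\kappa(\langle X_u,X_v\rangle)$, with $\kappa$ multiplied by a constant. Each new vertex costs a factor $O(n\rho)$, so explorations that reach more than about $2\log n$ vertices contribute $O(1/n)$.

\medskip\noindent\textbf{Graph integrals.}
The density $t(F)$ factors over the blocks of $F$, and triangles give $n^3\tau_3^2$. For a block with $j\ge4$ vertices, integrating along a spanning tree bounds $t^2$ by a multiple of $\rho^{j-1}$. We gain one more factor $\rho$ by integrating toward a separator from both sides. All these blocks together then give $O(n^4\rho^4)$.

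\subsection{Related work}

Signed triangle tests for this problem were introduced in~\cite{BDER}. The chain rule over vertices was used in~\cite{BBN,LR}, and its expansion in posterior moments is due to~\cite{MWX}. Signed subgraph densities of threshold graphs were estimated in~\cite{BB} in order to study tests of low degree.

We take four ideas from~\cite{HL}: the asymptotics of the first two harmonic coefficients (their Lemma A.1), the pointwise bound on the kernel of $T_\kappa^2$ (Lemma 3.2), localization near zero (Lemma 4.2), and the use of forward and reverse hypercontractivity to remove a likelihood denominator (Lemma C.3). We prove the versions that we need, and no result of~\cite{HL} is assumed. Our Lemma~\ref{lem:moment} replaces their estimates for interactions among many latent points. Section~\ref{sec:graph} replaces their expansion of the Gram density. The exploration makes their separate arguments for each order, and their Taylor transfer for smooth kernels, unnecessary.

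The closest precedent for repeated vertex removal is~\cite{DMSWX}, which treats sparse threshold graphs by closing a cavity recurrence on spherical harmonics of bounded degree. Our recursion acts on graph integrals and uses no harmonic expansion. The three quantities in $\Delta$ were identified in~\cite{Luo}, where a graph expansion of cumulants shows that they determine detection for polynomial kernels of bounded degree. The pure quadratic kernel is analyzed up to its critical window in~\cite{LL}.

Two of our tools have classical relatives. The proof of Lemma~\ref{lem:moment} is in the spirit of the deletion and moment methods for upper tails~\cite{JR,JOR}. The exploration and its tree bound resemble the Kirkwood--Salsburg equations and the tree estimates of cluster expansions~\cite{Ruelle,Penrose}.

\subsection{Notation and paper organization}

A \emph{profile} is a bounded measurable $\kappa:[-1,1]\to\mathbb R$ with $\E[\kappa(T_d)]=0$. We write $\kappa(z,z')=\kappa(\langle z,z'\rangle)$ and $\kappa_{uv}=\kappa(X_u,X_v)$. Integrals over $z,z'$ are against $\sigma_d$. For a profile, define $\tau_\ell$ by~\eqref{eq:traces} and set
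\[
 \eta=\|\kappa\|_\infty^2,\qquad \rho=4\Big(\sqrt{\tau_4}+\frac{\tau_2}d\Big),\qquad
 H(z,z')=\int\kappa(z,z'')\kappa(z'',z')\,dz''.
\]
The function $H$ depends only on $\langle z,z'\rangle$, and $\E[H^k]$ means $\E[H(X_1,X_2)^k]$. Thus $\E[H]=0$ and $\E[H^2]=\tau_4$. For a vertex set $I$ and a vertex $u\notin I$, let
\[
 \kappa_{uI}=\prod_{v\in I}\kappa_{uv},\qquad h_I=\int\prod_{v\in I}\kappa(z,X_v)\,dz .
\]
Fubini's theorem gives $\E[h_I^2]=\E[H^{|I|}]$.

A graph $F$ on $[n]$ is identified with its edge set, and $V(F)$ is the set of endpoints. We put $\kappa_F=\prod_{uv\in F}\kappa_{uv}$ and $t(F)=\E[\kappa_F]$. The symbol $\E_U$ integrates the points $X_u$, $u\in U$, and leaves the others fixed. The observed graph induced on $V$ is $A_V$, and $Y_{uv}=(A_{uv}-p)/s_d$. Constants in $\lesssim$ and $\asymp$ never depend on $n$ or $d$.

Section~\ref{sec:detection} treats detection and computes the traces. Section~\ref{sec:cavity} proves the inequality for removing a vertex, and Section~\ref{sec:graph} bounds the graph integrals. Section~\ref{sec:converse} combines them to prove the three theorems, and Section~\ref{sec:discussion} comments on their scope.

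\section{Detection by cycle counts}\label{sec:detection}

\subsection{A common bound for the two counts}

For $\ell\in\{3,4\}$, let $S_\ell=\sum_CY_C$, where $C$ ranges over the $\ell$-cycles on $[n]$ and $Y_C=\prod_{uv\in C}Y_{uv}$. Consider the test that selects $P$ when $S_\ell$ is closer to $\E_P[S_\ell]$ than to zero.

\begin{proposition}\label{prop:detect}
Let $K$ be dense, $n\ge4$, and $\tau_\ell\ne0$. The two error probabilities of this test have sum at most a constant times
\begin{equation}\label{eq:error}
 \frac{1+n^{\ell-2}\tau_4}{n^\ell\tau_\ell^2}.
\end{equation}
In particular, $\TV(P,Q)\to1$ whenever $\Lambda\to\infty$.
\end{proposition}

\begin{proof}
Under $Q$ the variables $Y_C$ are centered and orthonormal, so $\var_Q(S_\ell)\lesssim n^\ell$. Under $P$ each has mean $\tau_\ell$, so $|\E_P[S_\ell]|\asymp n^\ell|\tau_\ell|$. We bound the covariance of $Y_C$ and $Y_{C'}$ under $P$.

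If $C$ and $C'$ share at most one vertex, the covariance is zero. Indeed, given the shared point, the two variables are independent and have constant means by rotation invariance. The $O(n^\ell)$ pairs with $V(C)=V(C')$ have bounded covariance.

There remain $O(n^{2\ell-2})$ pairs. For each, choose $u\in V(C)\setminus V(C')$ and $u'\in V(C')\setminus V(C)$. Average $Y_CY_{C'}$ over $X_u$, $X_{u'}$, and the edges at $u$ and $u'$. The two edges at $u$ produce a factor $H$ evaluated at the neighbors of $u$, and likewise for $u'$. All other factors are bounded. By Cauchy--Schwarz, the covariance is at most $\E_P[Y_CY_{C'}]\lesssim\E[H^2]=\tau_4$.

Thus $\var_P(S_\ell)\lesssim n^\ell+n^{2\ell-2}\tau_4$, and Chebyshev's inequality gives~\eqref{eq:error}. If we choose $\ell$ with $n^\ell\tau_\ell^2\ge\Lambda/2$, then~\eqref{eq:error} is at most $2(1+\sqrt\Lambda)/\Lambda$.
\end{proof}

\subsection{Traces for the two kernel classes}

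We recall some standard facts~\cite[Chapter~1]{DX}. Let $N_q$ be the dimension of the space of spherical harmonics of degree $q$. It is nondecreasing in $q$, with $N_1=d$, $N_2\asymp d^2$, and $N_3\asymp d^3$. Let $P_q$ be the corresponding Gegenbauer polynomial with $P_q(1)=1$. The functions $\psi_q=\sqrt{N_q}P_q$ form an orthonormal basis for the law of $T_d$, and
\[
 \psi_1(t)=\sqrt d\,t,\qquad \psi_2(t)=\sqrt{\tfrac{d+2}{2(d-1)}}\,(dt^2-1).
\]
For a profile $\kappa$, put $\gamma_q=\E[\kappa(T_d)\psi_q(T_d)]$. The Funk--Hecke and addition formulas give
\begin{equation}\label{eq:spectral}
 \tau_\ell=\sum_{q\ge1}\gamma_q^\ell N_q^{1-\ell/2},\qquad H(z,z')=\sum_{q\ge1}\gamma_q^2P_q(\langle z,z'\rangle).
\end{equation}
The variable $\xi_d=\sqrt d\,T_d$ is symmetric, and its even moments are
\begin{equation}\label{eq:even}
 \E[\xi_d^{2k}]=\frac{d^k(2k-1)!!}{d(d+2)\cdots(d+2k-2)}\le(2k-1)!!\le2^kk!.
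\end{equation}
Hence $\xi_d$ converges with all moments to a standard normal variable $G$, and $\P[|\xi_d|>x]\le2e^{-x^2/2}$.

Call a fixed dense $K$ a \emph{power kernel} if~\eqref{eq:local} holds with $\alpha,\beta>0$ and one of the following is true:
\[
 a_ea_o\ne0;\qquad a_e\ne0\ \text{ and }\ \beta=\alpha+1;\qquad a_o\ne0\ \text{ and }\ \alpha=\beta+1 .
\]
Mixed, pure even, and pure odd cusps are of these three types, respectively. Each $K\in\maK_{\mathrm{smooth}}(m)$ is also a power kernel. This follows from Taylor's theorem with $p_0=K(0)$, taking $(\alpha,\beta)=(m,m+1)$ for even $m$ and $(\alpha,\beta)=(m+1,m)$ for odd $m$. For a power kernel set
\[
 a=\min\{\alpha,\beta\},\qquad \nu=\min\{3\alpha+2,\,3\beta+1\}.
\]
On $\maK_{\mathrm{smooth}}(m)$ we have $\nu=3m+q_m$.

\begin{proposition}\label{prop:traces}
The following hold as $d\to\infty$.
\begin{itemize}
\item[\rm(a)] A power kernel satisfies $|K(t)-p_0|\lesssim|t|^a$ for $t\ne0$, and $\tau_2/d\asymp d^{-a-1}\lesssim\sqrt{\tau_4}$.
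\item[\rm(b)] If also $\beta\ne\alpha+1/3$, then $\tau_3^2\asymp d^{-\nu}$ and $\tau_4\lesssim d^{-2\nu/3}$.
\item[\rm(c)] A jump kernel satisfies $\tau_2\lesssim1$, $\tau_3^2\asymp d^{-1}$, and $\tau_4\lesssim d^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
For $t\neq0$ we have $K(t)=p_0+K_e(|t|)+\sgn(t)K_o(|t|)$. By parity,
\[
 s_d\gamma_1=\E\big[K_o(|T_d|)\,|\xi_d|\big],\qquad
 s_d\gamma_2=\sqrt{\tfrac{d+2}{2(d-1)}}\;\E\big[K_e(|T_d|)(\xi_d^2-1)\big].
\]

(a) The ratios $K_e(r)/r^\alpha$ and $K_o(r)/r^\beta$ are bounded on $(0,1]$. This gives the pointwise bound, and hence $\tau_2\lesssim d^{-a}$. At $r=|T_d|$ the two ratios converge in probability to $a_e$ and $a_o$. Since $\E[|G|^\alpha(G^2-1)]=\alpha\E|G|^\alpha$, we obtain
\begin{equation}\label{eq:coeff}
 d^{\beta/2}s_d\gamma_1\to a_o\E|G|^{\beta+1},\qquad d^{\alpha/2}s_d\gamma_2\to a_e\alpha\,\E|G|^\alpha/\sqrt2 .
\end{equation}
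A limit corresponding to the smaller exponent is nonzero, so $\tau_2\ge\gamma_1^2+\gamma_2^2\gtrsim d^{-a}$. Also $\tau_4\ge(\gamma_1^4+\gamma_2^4)/N_2\gtrsim d^{-2a-2}$.

(b) By~\eqref{eq:spectral},
\[
 \tau_3=\gamma_1^3d^{-1/2}+\gamma_2^3N_2^{-1/2}+O(\tau_2^{3/2}d^{-3/2}).
\]
The first two terms are $O(d^{-(3\beta+1)/2})$ and $O(d^{-(3\alpha+2)/2})$. These exponents differ, and by~\eqref{eq:coeff} the term with the smaller exponent has exact order $d^{-\nu/2}$. The remainder is of lower order because $\nu\le3a+2$. Finally,
\[
 \tau_4\le\gamma_1^4/d+\tau_2^2/N_2\lesssim d^{-2\beta-1}+d^{-2a-2}\lesssim d^{-2\nu/3}.
\]

(c) The profile is bounded, so $\tau_2\lesssim1$ and $\tau_4\le\tau_2^2/d\lesssim1/d$. The jump condition and the tail bound for $\xi_d$ give $|\gamma_1|\asymp1$. Then $\tau_3=\gamma_1^3d^{-1/2}+O(d^{-1})$ by~\eqref{eq:spectral}.
\end{proof}

\section{Posterior cavity reduction}\label{sec:cavity}

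\subsection{Prior moments and the chain rule}

The next lemma is the only place in the proof of Theorem~\ref{thm:KL} where we use more about the sphere than rotation invariance.

\begin{lemma}\label{lem:H}
Every profile satisfies $\E[|H|^k]\le k!\,\rho^k$ for all integers $k\ge0$.
\end{lemma}

\begin{proof}
Laplace's integral~\cite[Theorem~6.7.4]{AAR} states that $P_q(t)=\E[(t+\mathrm i\sqrt{1-t^2}\,\zeta)^q]$, where $\zeta$ is a coordinate of a uniform point on $\Sph^{d-2}$. The base has modulus at most one, so for $q\ge2$,
\[
 |P_q(t)|\le\E[t^2+(1-t^2)\zeta^2]\le t^2+2/d .
\]
By~\eqref{eq:spectral}, $|H(X_1,X_2)|\le\gamma_1^2|T_d|+\tau_2(T_d^2+2/d)$. For $k\ge1$, Minkowski's inequality and~\eqref{eq:even} give
\[
 \|H\|_k\le(k!)^{1/k}\big(\sqrt2\,\gamma_1^2/\sqrt d+4\tau_2/d\big).
\]
It remains to note that $\gamma_1^4/d\le\tau_4$.
\end{proof}

For a bounded function $f$ of the points $(X_v)_{v\in V}$, define
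\[
 \Phi_V(f)=\E_P\big[\E_P[f\mid A_V]^2\big].
\]
Jensen's inequality gives $\Phi_V(f)\le\|f\|_2^2$.

Fix $u\in V$ and let $W=V\setminus\{u\}$. Given the latent points, the edges from $u$ to $W$ have likelihood ratio $\prod_{v\in W}(1+\kappa_{uv}Y_{uv})$ with respect to $Q$. Moreover, $X_u$ is independent of $A_W$ and of the other points. Write $Y_I=\prod_{v\in I}Y_{uv}$. For fixed $A_W$, define two functions of the edges at $u$:
\begin{equation}\label{eq:ND}
 \sfD=\sum_{I\subseteq W}\E_P[h_I\mid A_W]\,Y_I,\qquad
 \sfN=\sum_{I\subseteq W}\E_P\big[\E_u[f\kappa_{uI}]\,\big|\,A_W\big]\,Y_I .
\end{equation}
Expanding the product shows that $\sfD$ is the density of these edges given $A_W$, relative to $Q$. Bayes' rule gives $\E_P[f\mid A_V]=\sfN/\sfD$. The functions $Y_I$ are orthonormal under $Q$.

\begin{lemma}[Chain rule]\label{lem:chain}
We have
\begin{equation}\label{eq:chain}
 \KL(P\Vert Q)\le\sum_{r=2}^n\ \sum_{\varnothing\ne I\subseteq[r-1]}\Phi_{[r-1]}(h_I).
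\end{equation}
If $n\rho\le1/2$, then $\KL(P\Vert Q)\le2n^3\rho^2$.
\end{lemma}

\begin{proof}
Take $V=[r]$ and $u=r$ in~\eqref{eq:ND}. Given $A_{[r-1]}$, the divergence of the edges from $r$ to $[r-1]$ is $\E_Q[\sfD\log\sfD]\le\E_Q[\sfD^2]-1$. Parseval's identity and the chain rule give~\eqref{eq:chain}. Next, $\Phi_{[r-1]}(h_I)\le\E[H^{|I|}]$ and $\E[H]=0$. By Lemma~\ref{lem:H}, the right side of~\eqref{eq:chain} is at most $n\sum_{k\ge2}(n\rho)^k$.
\end{proof}

\subsection{Removing one vertex}

To bound $\Phi_V(f)$ we must control the denominator $\sfD$. For $W\subseteq[n]$ and $\theta\ge0$, define
\begin{equation}\label{eq:Z}
 Z_\theta(W)=\sum_{I\subseteq W}\theta^{|I|}h_I^2
 =\iint\prod_{v\in W}\big(1+\theta\kappa(z,X_v)\kappa(z',X_v)\big)\,dz\,dz' .
\end{equation}
The next lemma bounds high moments of this quantity using only its mean.

\begin{lemma}\label{lem:moment}
Let $M\ge1$ be an integer. If $4\theta M\eta\le1$ and $4\theta n\rho\le1$, then $\E[Z_\theta(W)^M]\le2^M$.
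\end{lemma}

\begin{proof}
Let $0\le x\le2\theta$. By Lemma~\ref{lem:H}, for every $W'\subseteq[n]$,
\[
 \E[Z_x(W')]\le\sum_{k\ge0}\binom nkx^kk!\rho^k\le\sum_{k\ge0}(xn\rho)^k\le2 .
\]
Each factor in the product in~\eqref{eq:Z}, with $x$ in place of $\theta$, lies in $[0,1+x\eta]$. Hence for $R\subseteq W$,
\[
 Z_x(W)\le(1+x\eta)^{|R|}Z_x(W\setminus R).
\]
If $g\ge0$ depends only on $(X_v)_{v\in R}$, independence now gives
\[
 \E[g\,Z_x(W)]\le2(1+x\eta)^{|R|}\,\E[g].
\]
Apply this to each term $g=\prod_{i=1}^{j-1}x^{|I_i|}h_{I_i}^2$ in the expansion of $Z_x(W)^{j-1}$, with $R=\bigcup_iI_i$. Since $|R|\le\sum_i|I_i|$, summing the terms yields
\[
 \E[Z_x(W)^j]\le2\,\E[Z_{x'}(W)^{j-1}],\qquad x'=x(1+x\eta)\le x+\theta/M .
\]
Start at $x=\theta$ and apply this inequality $M$ times. The parameter stays in $[\theta,2\theta]$, and the claim follows.
\end{proof}

We also use two published inequalities. Consider finitely many independent Bernoulli variables with parameter $p\in[c,1-c]$, and let $\mathcal R_\lambda$ be the noise operator, which multiplies $Y_I$ by $\lambda^{|I|}$. For $q\ne0$ write $\|g\|_q=(\E_Q[|g|^q])^{1/q}$. Then
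\begin{align}
 \|\mathcal R_\lambda g\|_4&\le\|g\|_2&&\text{for all $g$, if } 0\le\lambda\le c^{1/4}/\sqrt3,\label{eq:hyper}\\
 \|\mathcal R_\lambda g\|_{-2}&\ge\|g\|_{1/2}&&\text{for all $g>0$, if } 0\le\lambda\le1/6.\label{eq:reverse}
\end{align}
The first is the general hypercontractivity theorem~\cite[Chapter~10]{OD}. The second is the case of exponents $1/2$ and $-2$ in~\cite[Corollary~1.11]{MOS}. Fix $b=6c^{-1/4}$, so that both hold at $\lambda=1/b$.

\begin{lemma}[Vertex removal]\label{lem:remove}
Suppose that $p\in[c,1-c]$, $4b^2n\rho\le1$, and $4b^2M\eta\le c$ for an integer $M\ge1$. For $u\in V\subseteq[n]$, $W=V\setminus\{u\}$, and every bounded function $f$ of $(X_v)_{v\in V}$,
\begin{equation}\label{eq:remove}
 \Phi_V(f)\le4\sum_{I\subseteq W}b^{2|I|}\,\Phi_W\big(\E_u[f\kappa_{uI}]\big)+2^{-M}\|f\|_\infty^2 .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $A_W$. The conditional second moment of $\E_P[f\mid A_V]$ is $\E_Q[\sfN^2/\sfD]$, and it is at most $\|f\|_\infty^2$. Define $\sfN_b$ and $\sfD_b$ by inserting a factor $b^{|I|}$ in~\eqref{eq:ND}. Then $\sfN=\mathcal R_{1/b}\sfN_b$ and $\sfD=\mathcal R_{1/b}\sfD_b$.

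The function $\sfD_b$ is an average of products of factors $1+b\kappa_{uv}Y_{uv}$. These are positive because $|Y_{uv}|\le c^{-1/2}$. Since $\E_Q[\sfD_b]=1$, H\"older's inequality gives $1\le\|\sfD_b\|_{1/2}\|\sfD_b\|_2^2$. By Cauchy--Schwarz, \eqref{eq:hyper}, and~\eqref{eq:reverse},
\begin{equation}\label{eq:denominator}
 \E_Q\Big[\frac{\sfN^2}{\sfD}\Big]\le\frac{\|\sfN\|_4^2}{\|\sfD\|_{-2}}
 \le\frac{\|\sfN_b\|_2^2}{\|\sfD_b\|_{1/2}}\le\|\sfN_b\|_2^2\,\|\sfD_b\|_2^2 .
\end{equation}
Parseval's identity and Jensen's inequality give $\|\sfD_b\|_2^2\le\E_P[Z_{b^2}(W)\mid A_W]$. Lemma~\ref{lem:moment} therefore implies
\[
 \P\big[\|\sfD_b\|_2^2>4\big]\le4^{-M}\E[Z_{b^2}(W)^M]\le2^{-M}.
\]
Use the bound $\|f\|_\infty^2$ on this event and~\eqref{eq:denominator} on its complement. The average of $\|\sfN_b\|_2^2$ over $A_W$ is the sum in~\eqref{eq:remove}.
\end{proof}

\section{Graph integrals}\label{sec:graph}

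Throughout this section, $\kappa$ is any profile and $L\ge2$ is an integer such that
\begin{equation}\label{eq:small}
 \eta L^2\le1,\qquad n\rho\le1/24 .
\end{equation}
All implicit constants in this section are absolute.

\subsection{Integration along a tree}

A list $U=(u_1,\ldots,u_j)$ of distinct vertices of a graph $F$ \emph{explores} $F$ if every edge meets $U$ and each $u_i$ with $i\ge2$ is adjacent to an earlier vertex of the list. In that case, let the parent of each vertex $v\ne u_1$ of $F$ be its first neighbor in the list. This defines a spanning tree of $F$ rooted at $u_1$, which we call the \emph{search tree}. For a rooted tree $\Gamma$ in which $v$ has $k_v$ children, set
\[
 w(\Gamma)=\prod_{v\in V(\Gamma)}k_v!\,\rho^{k_v}.
\]

\begin{lemma}[Tree bound]\label{lem:tree}
If $U$ explores $F$ with search tree $\Gamma$, then $\|\E_U[\kappa_F]\|_2^2\le w(\Gamma)\,\eta^{|F\setminus\Gamma|}$.
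\end{lemma}

\begin{proof}
Suppose that $u\notin I$, $|I|=k$, and $f$ does not depend on $(X_v)_{v\in I}$. Write $f(z)$ for the value of $f$ at $X_u=z$. Integrating the points in $I$ first gives
\begin{equation}\label{eq:schur}
 \|\E_u[f\kappa_{uI}]\|_2^2=\E\iint f(z)f(z')H(z,z')^k\,dz\,dz'\le k!\,\rho^k\|f\|_2^2 .
\end{equation}
Here we used $2|f(z)f(z')|\le f(z)^2+f(z')^2$, the identity $\int|H(z,z')|^kdz'=\E[|H|^k]$ for every $z$, and Lemma~\ref{lem:H}.

Let $F_i$ be the set of edges meeting $\{u_1,\ldots,u_i\}$. Let $f_i=\E_{\{u_1,\ldots,u_i\}}[\kappa_{F_i}]$ and $f_0=1$. Every edge of $F_i\setminus F_{i-1}$ contains $u_i$. Those in $\Gamma$ lead to the children of $u_i$, on which $f_{i-1}$ does not depend. Multiply $f_{i-1}$ by the factors of the other edges, each of which changes the squared norm by a factor of at most $\eta$. Then apply~\eqref{eq:schur} with $I$ the set of children of $u_i$. Induction on $i$ completes the proof.
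\end{proof}

We will sum this bound with two counting estimates. Ordering the children at each vertex accounts for the factorials in $w$, and there are at most $4^{j-1}$ unlabeled ordered trees with $j$ vertices. Hence, summing over rooted trees on $[n]$,
\begin{equation}\label{eq:count-trees}
 \sum_{\Gamma:\,|V(\Gamma)|=j}2^jw(\Gamma)\le2^j4^{j-1}n^j\rho^{j-1}=2n(8n\rho)^{j-1}.
\end{equation}
The factor $2^j$ will pay for the choice of a subset of $V(\Gamma)$. Also, if $R$ ranges over the edge sets inside a given set of at most $L$ vertices, then~\eqref{eq:small} gives
\begin{equation}\label{eq:count-edges}
 \sum_R\eta^{|R|}\le(1+\eta)^{L^2/2}\le2 .
\end{equation}

\subsection{The sum over connected graphs}

\begin{proposition}\label{prop:graphs}
Under~\eqref{eq:small}, there is an absolute constant $C$ such that
\[
 \sum_{F}t(F)^2\le\exp\big(n^3\tau_3^2+Cn^4\rho^4\big)-1,
\]
where $F$ ranges over the nonempty connected graphs on $[n]$ with $|V(F)|\le L$.
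\end{proposition}

\begin{proof}
If two graphs share exactly one vertex, the density of their union is the product of their densities. This follows by conditioning on the shared point and using rotation invariance. Thus $t(F)$ is the product of $t(B)$ over the blocks $B$ of $F$, each of which is an edge or a $2$-connected graph. An edge has density zero, and $F$ is determined by its set of blocks. Therefore
\[
 \sum_Ft(F)^2\le\prod_B\big(1+t(B)^2\big)-1\le\exp\Big(\sum_Bt(B)^2\Big)-1,
\]
where $B$ now ranges over the $2$-connected graphs on $[n]$ with at most $L$ vertices. Triangles contribute $\binom n3\tau_3^2$ to the last sum. We show that the others contribute $O(n^4\rho^4)$.

\medskip\noindent\textbf{Case 1: complete graphs.}
Let $B$ be complete on $[j]$, with $j\ge4$. Put $g(z)=\prod_{v=3}^j\kappa(z,X_v)$. Integrating $X_1$ and $X_2$ gives $\langle g,T_\kappa g\rangle$, and the remaining edge factors are bounded by one. Let $\kappa^+$ be the kernel of the operator $|T_\kappa|$. Its $L^2$ norm equals that of $\kappa$ and is at most one. Hence
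\[
 |t(B)|\le\E\big[\langle g,|T_\kappa|g\rangle\big]=\iint\kappa^+(z,z')H(z,z')^{j-2}\,dz\,dz'\le\E[H^{2j-4}]^{1/2}.
\]
By Lemma~\ref{lem:H} and $(2j-4)!/j!\le(2n)^{j-4}$, the complete graphs contribute at most
\[
 \sum_{j=4}^n\binom nj(2j-4)!\,\rho^{2j-4}\le\sum_{j\ge4}(n\rho)^j(2n\rho)^{j-4}\lesssim n^4\rho^4 .
\]

\medskip\noindent\textbf{Case 2: all other blocks.}
A set of vertices \emph{dominates} $B$ if every vertex outside it has a neighbor in it. Since $B$ is not complete, some single vertex does not dominate. Choose a maximal nonempty set $U$ that induces a connected subgraph and does not dominate. Let $S$ be the set of its neighbors outside $U$, and let $W=V(B)\setminus(U\cup S)$. Put $k=|W|\ge1$.

The set $S$ separates $U$ from $W$, so $|S|\ge2$. For $v\in S$, the connected set $U\cup\{v\}$ dominates by maximality. Hence \emph{every vertex of $S$ is adjacent to every vertex of $W$}.

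Let $F$ be the set of edges meeting $U$, and let $B[S]$ and $B[W]$ be the induced subgraphs. Then
\[
 t(B)=\E\big[f\,\kappa_{B[S]}\,g\big],\qquad f=\E_U[\kappa_F],\qquad g=\E_W\Big[\kappa_{B[W]}\prod_{v\in S}\kappa_{vW}\Big].
\]
Order $U$ so that it explores $F$, and let $\Gamma$ be the search tree. Lemma~\ref{lem:tree} gives $\|f\|_2^2\le w(\Gamma)\eta^{|F\setminus\Gamma|}$. For $g$, take an independent copy $W'$ of the points in $W$ and integrate the points in $S$ first. Since $|S|\ge2$ and $|h_{W\cup W'}|\le1$,
\[
 \|g\|_2^2=\E\big[\kappa_{B[W]}\kappa_{B[W']}\,h_{W\cup W'}^{|S|}\big]\le\eta^{|B[W]|}\,\E[h_{W\cup W'}^2]=\eta^{|B[W]|}\,\E[H^{2k}].
\]
Let $R=(F\setminus\Gamma)\cup B[S]\cup B[W]$. By Cauchy--Schwarz and Lemma~\ref{lem:H},
\[
 t(B)^2\le w(\Gamma)\,\eta^{|R|}\,(2k)!\,\rho^{2k}.
\]

The graph $B$ is determined by $(\Gamma,S,W,R)$. The tree $\Gamma$ has at least three vertices, $S$ is a subset of them, and $R$ lies inside $V(\Gamma)\cup W$, which has at most $L$ vertices. By~\eqref{eq:count-trees} and~\eqref{eq:count-edges}, these blocks contribute at most
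\[
 2\Big(\sum_{j\ge3}2n(8n\rho)^{j-1}\Big)\Big(\sum_{k=1}^n\binom nk(2k)!\,\rho^{2k}\Big).
\]
The first sum is $O(n^3\rho^2)$. The $k$th term of the second is at most $(2kn\rho^2)^k\le2kn\rho^2(2n^2\rho^2)^{k-1}$, so that sum is $O(n\rho^2)$. The product is $O(n^4\rho^4)$.
\end{proof}

\section{Impossibility results}\label{sec:converse}

\subsection{Exploration of the posterior}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
Let $L=\lceil2\log n\rceil$ and $M=4L^2$. Put $\hat\kappa=2b\kappa$ and use hats for the quantities attached to this profile. Thus $\hat\eta=4b^2\eta$, $\hat\rho=4b^2\rho$, and $\hat\tau_3=8b^3\tau_3$. We have $L\le4\log n$ and $n\rho\le8\Delta^{1/4}$. For $\varepsilon$ small enough, it follows that
\[
 M\hat\eta\le c,\qquad n\hat\rho\le1/24 .
\]
So Lemma~\ref{lem:remove} applies to $\kappa$, and Section~\ref{sec:graph} applies to $\hat\kappa$.

\medskip\noindent\textbf{Step I: the recursion.}
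A \emph{state} is a nonempty graph $F$ together with a list $U$ that explores it and begins at $r=\max V(F)$. The vertices of $V(F)\setminus U$ are \emph{active}. Define
\[
 \mathrm{cost}(U,F)=4^{|U|-1}b^{2|F|}\,\Phi_{[r]\setminus U}\big(\E_U[\kappa_F]\big).
\]
Since $F$ is connected, $|U|-1\le|F|$. Hence
\begin{equation}\label{eq:cost}
 \mathrm{cost}(U,F)\le\|\E_U[\hat\kappa_F]\|_2^2 .
\end{equation}

The initial states have $U=(r)$, with $F$ a star joining $r$ to a nonempty set $I\subseteq[r-1]$. For these, $\E_U[\kappa_F]=h_I$. By Lemma~\ref{lem:chain}, $\KL(P\Vert Q)$ is at most the sum of their costs.

Call a state \emph{large} if $|V(F)|>L$, and \emph{closed} if it is not large and has no active vertex. Any other state is \emph{open}. In an open state, let $u$ be the smallest active vertex. For each $I\subseteq[r]\setminus(U\cup\{u\})$, form a successor by appending $u$ to $U$ and adding the edges from $u$ to $I$. Apply Lemma~\ref{lem:remove} with $V=[r]\setminus U$ and $f=\E_U[\kappa_F]$, for which $\|f\|_\infty^2\le\eta^{|F|}$. It shows that the cost of the state is at most the total cost of its successors plus $2^{-M}\hat\eta^{|F|}\le2^{-M}$.

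Repeat until no open state remains. This ends because $|U|$ increases at each step and $|U|\le L$ in open states.

The history of a state can be read from $F$. The list starts at $\max V(F)$, and each later entry is the smallest unlisted neighbor of the earlier entries. At each stage, the edges present are those of $F$ that meet the current list. So an open state is determined by $F$ and $|U|$, a closed or large state is determined by $F$, and no state arises twice. In particular, there are at most $Ln^L2^{L^2}\le2^{3L^2}$ open states. Their errors sum to at most $2^{-L^2}\le1/n$. With~\eqref{eq:cost}, we conclude that
\begin{equation}\label{eq:main}
 \KL(P\Vert Q)\le\sum_{\text{closed}}\hat t(F)^2+\sum_{\text{large}}\|\E_U[\hat\kappa_F]\|_2^2+\frac1n,
\end{equation}
where the sums run over the states produced by the recursion.

\medskip\noindent\textbf{Step II: closed states.}
These are distinct connected graphs with at most $L$ vertices. By Proposition~\ref{prop:graphs}, the first sum in~\eqref{eq:main} is at most $\exp(n^3\hat\tau_3^2+Cn^4\hat\rho^4)-1\lesssim\Delta$.

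\medskip\noindent\textbf{Step III: large states.}
Let $\Gamma$ be the search tree of a large state. An edge to a vertex that first appears in the last step belongs to $\Gamma$. So the edges of $F\setminus\Gamma$ lie inside the vertex set of the preceding state, which is a subset of $V(\Gamma)$ of size at most $L$. For an initial state there are no such edges. Apply Lemma~\ref{lem:tree}, and sum over the edges $F\setminus\Gamma$, the subset, and the tree by~\eqref{eq:count-edges} and~\eqref{eq:count-trees}. The second sum in~\eqref{eq:main} is at most
\[
 2\sum_{j>L}2n(8n\hat\rho)^{j-1}\le6n\,3^{-L}\le\frac6n . \qedhere
\]
\end{proof}

\subsection{Localization and completion}

A fixed kernel is not uniformly small. If it is H\"older continuous at zero, it is small where the inner products concentrate, and this is enough.

\begin{proposition}\label{prop:holder}
Let $K$ be fixed and dense, with $|K(t)-p_0|\lesssim|t|^a$ for some $a>0$ and all $t\ne0$. Suppose that $n,d\to\infty$ with $n\le d^{O(1)}$ and $\Delta\to0$. Then $\TV(P,Q)\to0$.
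\end{proposition}

\begin{proof}
Define the profile
\[
 \tilde\kappa(t)=\kappa(t)\indc{0<|t|\le d^{-1/4}}-\E\big[\kappa(T_d)\indc{|T_d|\le d^{-1/4}}\big].
\]
Since $|p-p_0|\lesssim d^{-a/2}$, we have $\|\tilde\kappa\|_\infty\lesssim d^{-a/4}$, and so $\|\tilde\kappa\|_\infty\log n\to0$. For large $d$, the kernel $p+s_d\tilde\kappa$ takes values in $[0,1]$ and has edge density $p$. Let $\tilde P$ be its graph law. The tail bound for $\xi_d$ gives
\[
 \delta:=\|\kappa(T_d)-\tilde\kappa(T_d)\|_2\lesssim e^{-\sqrt d/4}.
\]
Generating both graphs from the same latent points shows that $\TV(P,\tilde P)\le n^2\delta\to0$. Replacing one factor at a time in~\eqref{eq:traces} shows that $|\tau_\ell-\tilde\tau_\ell|\lesssim\delta$ for $\ell=2,3,4$. Hence $\tilde\Delta\to0$, and Theorem~\ref{thm:KL} gives $\KL(\tilde P\Vert Q)\to0$. Pinsker's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
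We prove the statement for all power kernels and all jump kernels. If $\Lambda\to\infty$, Proposition~\ref{prop:detect} applies. Suppose that $\Lambda\to0$.

For a power kernel, Proposition~\ref{prop:traces}(a) gives $\Delta\lesssim\Lambda$ and $n\lesssim d^{a+1}$. Proposition~\ref{prop:holder} then gives $\TV(P,Q)\to0$.

For a jump kernel, Proposition~\ref{prop:traces}(c) gives $\rho\lesssim d^{-1/2}$ and $n^3/d\lesssim\Lambda$. Thus $n\rho\to0$, and Lemma~\ref{lem:chain} gives $\KL(P\Vert Q)\lesssim n^3/d\to0$. Pinsker's inequality applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The kernel is a power kernel with $\beta\ne\alpha+1/3$ and $\nu=3m+q_m$. Let $x=nd^{-\nu/3}$. By Proposition~\ref{prop:traces}(b), $n^3\tau_3^2\asymp x^3$ and $n^2\tau_4\lesssim x^2$.

If $d\gg n^{3/\nu}$, then $x\to0$ and $\Lambda\to0$, so $\TV(P,Q)\to0$ by the preceding proof. If $d\ll n^{3/\nu}$, then $x\to\infty$, and by~\eqref{eq:error} the triangle test has error $O((1+x^2)/x^3)\to0$.
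\end{proof}

\section{Discussions}\label{sec:discussion}

\noindent\textbf{Explicit thresholds.}
The last proof applies to every power kernel with $\beta\ne\alpha+1/3$. By Proposition~\ref{prop:traces}(c), it also applies to jumps with $\nu=1$. In these cases the critical dimension is $n^{3/\nu}$ and triangles attain it. This recovers the exponents listed in~\cite{HL} for the cusp class.

\medskip\noindent\textbf{Weaker hypotheses.}
The bounds $\alpha\le1$ and $\beta\le1$ in Definition~\ref{def:cusp} were never used. In Theorem~\ref{thm:flat}, we needed only $m+1$ derivatives near zero. Proposition~\ref{prop:holder} shows that the impossibility criterion found in~\cite{Luo} for polynomials also holds, when $n$ is polynomially bounded in $d$, for every fixed dense kernel that is H\"older continuous at zero.

\medskip\noindent\textbf{What is not covered.}
For continuous kernels we pass from the localized model to the original one in total variation, as the two theorems require. We do not restate the intermediate KL bounds that~\cite{HL} proves for the original model. We also do not know whether the assumption on $\|\kappa\|_\infty$ can be removed from Theorem~\ref{thm:KL}.

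\end{document}
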